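\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bl}{\mathcal{H}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\oti}{\otimes}
\newcommand{\eps}{\varepsilon}

\title{Reducibility of quantum representations,\\ one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Andersen and Fjelstad: if a modular tensor
category contains a special symmetric Frobenius algebra with non-trivial torus
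partition function, then its quantum representations of mapping class groups are
reducible in every positive genus. The proof evaluates a single ribbon graph in
$S^3$, to which each handle of the surface contributes the same non-zero scalar.
It uses only the basic properties of the TQFT, the axioms of the algebra and
Schur's lemma.
\end{abstract}

A modular tensor category $\cC$ determines a three-dimensional TQFT \cite{RT,T}.
Part of this structure is a projective representation $\rho_g$ of the mapping class
group of the closed oriented surface $\X_g$ of genus $g$, on a finite dimensional
vector space $\bl_g$. Whether $\rho_g$ is irreducible depends on $\cC$. For $SU(2)$
at level $k$, Roberts \cite{Rob} proved that it is when $k+2$ is prime. At even
levels $k\geq4$, on the other hand, the modular invariants of \cite{CIZ} show that
$\rho_1$ is reducible.

Fuchs, Runkel and Schweigert \cite{FRS} obtain modular invariants from special
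symmetric Frobenius algebras $A$ in $\cC$. A network of $A$-ribbons on $\X_g$
defines an operator $P_g[A]$ on $\bl_g$, and the torus partition function is
$Z(A)=P_1[A]$. It is called \emph{trivial} if it is a multiple of the identity.
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Andersen and Fjelstad \cite{AF}]\label{thm:main}
Suppose that the modular tensor category $\cC$ contains a special symmetric
Frobenius algebra $A$ with $Z(A)$ non-trivial. Then $\rho_g$ is reducible for all
$g\geq1$.
\end{theorem}

As in \cite{AF}, we show that an operator $P_g[A]$ commutes with $\rho_g$ and is
not a scalar. The proof in \cite{AF} quotes the first fact from \cite{FjFRS}. For
the second, it replaces $A$ by a haploid algebra, using a theorem of Ostrik
\cite{O} and the Morita invariance of $Z(A)$. It then expresses $Z(A)$ through an
endofunctor from \cite{FrFRS}, and isolates one term in a basis expansion in
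$\bl_g$ by decomposing the left centre of $A$. The same argument is reviewed in
\cite{AF2}. Romaidis and Runkel \cite{RR} use full centres to prove a related
result, whose hypothesis and conclusion are both stronger: if all the $\rho_g$ are
irreducible, then every simple special symmetric Frobenius algebra is Morita
equivalent to $\one$.

The proof below needs no Morita theory, no left or full centre, no endofunctor and
no basis of $\bl_g$ for $g>1$. It also proves the commutation instead of quoting it.
The idea is as follows. Since $Z(A)$ is not a scalar, there are a vector $v$ and a
covector $w$ on the torus with $\langle w,v\rangle=0$ and
$\langle w,Z(A)v\rangle\neq0$. Put this same pair into every handle of $\X_g$.
The corresponding matrix element of the identity is zero. In the matrix element of
$P_g[A]$, each handle acts as a bimodule endomorphism of $A$. For simple $A$ this
is a scalar, and the case $g=1$ shows that the scalar is not zero.

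The same computation gives a little more.

\begin{corollary}\label{cor:dim}
For every $g\geq1$, the dimension of the commutant of $\rho_g$ is at least the
dimension of the span of the partition functions $Z(A)$ of all special symmetric
Frobenius algebras in $\cC$.
\end{corollary}

\begin{remark}
Several ingredients are borrowed. The operators $P_g[A]$ come from
\cite{FRS,FjFRS}, and their use for reducibility from \cite{AF}.
Proposition~\ref{prop:inv} is known \cite{FjFRS}, and its proof is a version of the
usual common refinement argument for two-dimensional state sums. Treating a handle
as a central element, one simple block at a time, is the standard way to evaluate
the state sum of an ordinary semisimple algebra \cite{FHK,Sn}. A product formula
like \eqref{eq:product} is what factorisation in conformal field theory suggests,
and for abelian theories a counterpart appears in \cite[(2.4)]{DS}. Our contribution
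is to carry out the handle computation in $S^3$, in the presence of the test pair
$(w,v)$, and to observe that this suffices for the theorem.
\end{remark}

\section{Preliminaries}

\subsection{Conventions and Notation for the TQFT}

Throughout, $\cC$ is a strict modular tensor category over $\C$. Thus it is a
semisimple ribbon category with simple unit $\one$ and finitely many simple objects
$U_i$ up to isomorphism, and the matrix $s$ of Hopf link invariants is invertible.
We assume neither unitarity nor positivity of dimensions. Diagrams are read upwards.
A ribbon graph in a ball represents a morphism of $\cC$, and a closed ribbon graph
$R$ in $S^3$ represents a number $F(R)$. We allow linear combinations of ribbon
graphs.

We use three standard properties of the TQFT \cite[Chapters II and IV]{T}.

\begin{itemize}
\item[(T1)] A ribbon graph $R$ in $\X_g\times[-1,1]$ defines an operator
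$[R]\in\End(\bl_g)$, with $[\emptyset]=\id$. This operator is linear in the labels
of the coupons. It is unchanged by isotopy, and by replacing the part of $R$ in a
ball with another graph representing the same morphism. For an orientation
preserving diffeomorphism $f$ of $\X_g$ we have
$\rho_g(f)\,[R]=[f(R)]\,\rho_g(f)$.

\item[(T2)] Let $\X_g\subset S^3$ divide $S^3$ into a lower and an upper handlebody.
A ribbon graph $v$ in the lower one defines a vector in $\bl_g$, and a ribbon graph
$w$ in the upper one defines a covector. They can be normalised so that
$\langle w,[R]\,v\rangle=F(w\cup R\cup v)$ for all $v$, $w$ and $R$.

\item[(T3)] For $g=1$, the core of the lower solid torus, coloured by the various
$U_i$, gives a basis of $\bl_1$. Since $s$ is invertible, the core of the upper
solid torus likewise gives a basis of $\bl_1^*$.
\end{itemize}

The framing anomaly contributes only non-zero factors that do not depend on the
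ribbon graphs. They cancel in (T1) and are absorbed by the normalisation in (T2).

\subsection{Algebras in tensor categories}

A \emph{Frobenius algebra} in $\cC$ is an algebra $(A,m,\eta)$ and a coalgebra
$(A,\Delta,\eps)$ such that $\Delta$ is a morphism of $A$-bimodules. Here $A$ acts
on $A\oti A$ from the left through the first factor and from the right through the
second. It is \emph{symmetric} if the two morphisms $A\to A^\vee$ obtained by
bending one leg of $\eps\circ m$ upwards agree. Of the condition \emph{special} we
need only $m\circ\Delta=\id_A$, and we use the word in this wider sense. We call $A$
\emph{simple} if its bimodule endomorphisms are the scalars.

\begin{lemma}\label{lem:split}
A special symmetric Frobenius algebra is a finite direct sum of simple ones, with
block diagonal structure morphisms.
\end{lemma}

\begin{proof}
This is Maschke's argument (compare \cite[Proposition 2.7]{DMNO}). As
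$m\circ\Delta=\id_A$, every bimodule $M$ is a retract of the free bimodule
$A\oti M\oti A$, which is projective because $\cC$ is semisimple. So the category
of bimodules is semisimple. Write $A=\bigoplus_aA_a$ with each $A_a$ a simple
bimodule. The projections $p_a$ are bimodule morphisms, so
\[
m\circ(p_a\oti p_b)=p_ap_b\circ m,\qquad
(p_a\oti p_b)\circ\Delta=\Delta\circ p_ap_b .
\]
Hence $m$ and $\Delta$ are block diagonal, and each $A_a$ inherits the axioms. The
other summands act on $A_a$ by zero, so $A_a$ is simple by Schur's lemma.
\end{proof}

Let $\mu_n:A^{\oti n}\to\one$ be the $n$-fold product followed by $\eps$. By
associativity and symmetry, $\mu_n$ is invariant under cyclic rotation of its legs.
The same holds for $\Delta\circ\eta:\one\to A\oti A$, which is the copairing inverse
to $\mu_2$. This inverse property, associativity and $m\circ\Delta=\id_A$ give
\begin{align}
(\mu_{p+1}\oti\mu_{q+1})\circ
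\bigl(\id_A^{\oti p}\oti(\Delta\circ\eta)\oti\id_A^{\oti q}\bigr)&=\mu_{p+q},
\label{eq:contract}\\
\mu_{n+2}\circ\bigl(\id_A^{\oti n}\oti(\Delta\circ\eta)\bigr)&=\mu_n .
\label{eq:erase}
\end{align}

\section{Reducibility of mapping class group representations}

We prove theorem~\ref{thm:main} in the first subsection. The second contains the
corollary and an example, neither of which is needed for the theorem.

\subsection{Proof of theorem \ref{thm:main}}

Fix a special symmetric Frobenius algebra $A$. Let $\Gamma$ be a finite, piecewise
smooth graph in $\X_g$, possibly with loops and multiple edges. Thicken it to a
ribbon graph in $\X_g\times\{0\}$, with a coupon $\mu_n$ at each $n$-valent vertex
and a coupon $\Delta\circ\eta$ on each edge. By cyclic invariance no further choice
is involved, so we obtain an operator $[\Gamma]$. By \eqref{eq:contract} and
\eqref{eq:erase}, two moves leave $[\Gamma]$ unchanged:
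\begin{itemize}
\item[(M1)] contracting an edge whose endpoints are distinct;
\item[(M2)] erasing a loop that bounds an empty disc.
\end{itemize}
We say that $\Gamma$ \emph{fills} if it is connected and its complement is a union
of open discs.

\begin{definition}
Set $P_g[A]=[\Gamma]$ for any filling graph $\Gamma\subset\X_g$, and $Z(A)=P_1[A]$.
\end{definition}

Bending legs with $\Delta\circ\eta$ turns $\mu_3$ into $m$ or $\Delta$, and $\mu_1$
into $\eta$. So for a dual triangulation $\Gamma$ these are the operator and the
torus partition function of \cite{AF}.

\begin{proposition}\label{prop:inv}
The operator $P_g[A]$ does not depend on the filling graph, and it commutes with
$\rho_g$.
\end{proposition}

\begin{proof}
We claim that $[\Gamma']=[\Gamma]$ whenever $\Gamma$ fills and $\Gamma'$ is a
connected graph containing it. Subdividing an edge is inverse to (M1). After
subdivision, $\Gamma'$ is built from $\Gamma$ by adding edges one at a time, each
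meeting the graph built so far. Every intermediate graph fills, so it is enough to
treat one new edge $e$.

If $e$ has a free end, contract it. Otherwise $e$ cuts a complementary disc into two
discs. One of these, $D$, is bounded by $e$ and an edge path in the old graph.
Slide one end of $e$ along this path, on the side facing $D$. Sliding along an edge
$e'$ does not change the operator, because the graphs before and after both arise by
(M1) from the graph in which $e$ ends at the midpoint of $e'$. At the end of the
path, $e$ has become a loop bounding an empty disc, and (M2) erases it. This proves
the claim.

Given two filling graphs, isotope them so that they meet, and do so transversally.
Their union, with the crossings as new vertices, is connected and contains both.
Hence they define the same operator. Finally, if $\Gamma$ fills then so does
$f(\Gamma)$, and (T1) gives the commutation.
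\end{proof}

We now choose a convenient filling graph. Start with the sphere
$\mathbb{R}^2\cup\{\infty\}\subset S^3$, and draw on it the diagram of
$\eps\circ(m\circ\Delta)^g\circ\eta$, a chain of $g$ bubbles. Inside the $k$-th
bubble take a small ball $B_k$, and replace its equatorial disc by an unknotted
one-holed torus in $B_k$. The resulting surface $\X_g$ divides $S^3$ into two
handlebodies.

On each one-holed torus draw a meridian and a longitude crossing once, and join the
crossing to the left side of the bubble by an arc that leaves $B_k$ once
(figure~\ref{fig:bubble}). We use the same picture in every ball. The graph
$\Gamma_g$ so obtained fills. Indeed, the region outside the chain is a disc. The
meridian and longitude cut the inside of a bubble into an annulus, and the arc cuts
this annulus into a disc.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,-1.9)--(0,-1.2) (0,1.2)--(0,1.9);
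\draw[thick] (0,0) circle (1.2);
\draw[thick] (-1.2,0)--(-0.4,0);
\filldraw[fill=gray!20,dashed] (0.2,0) circle (0.6);
\node at (0.2,0) {$B_k$};
\fill (0,-1.2) circle (2.2pt) (0,1.2) circle (2.2pt) (-1.2,0) circle (2.2pt);
\node[below right] at (0,-1.2) {$\Delta$};
\node[above right] at (0,1.2) {$m$};
\node[left] at (-1.2,0) {$m$};
\end{tikzpicture}
\caption{One bubble of $\Gamma_g$. The ball $B_k$ contains the $k$-th handle, with
its meridian, its longitude and its two cores.}
\label{fig:bubble}
\end{figure}

The ball $B_k$ also contains the two cores of the $k$-th handle, one in each
handlebody, which form a Hopf link. By (T3), any $v_k\in\bl_1$ and $w_k\in\bl_1^*$
are represented by colouring these cores with linear combinations of simple objects.
Doing this in all the balls defines a vector $\mathbf v\in\bl_g$ and a covector
$\mathbf w\in\bl_g^*$. The $g$ Hopf links lie in disjoint balls, so (T2) gives
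\begin{equation}\label{eq:empty}
\langle\mathbf w,\mathbf v\rangle=\prod_{k=1}^g\langle w_k,v_k\rangle .
\end{equation}

\begin{proposition}\label{prop:product}
Let $A$ be simple, and put $d=\eps\circ\eta\in\C$. There is a function
$\lambda:\bl_1^*\times\bl_1\to\C$ such that, for all $g\geq1$,
\begin{equation}\label{eq:product}
\langle\mathbf w,P_g[A]\,\mathbf v\rangle=d\,\prod_{k=1}^g\lambda(w_k,v_k).
\end{equation}
In particular $\langle w,Z(A)v\rangle=d\,\lambda(w,v)$.
\end{proposition}

\begin{proof}
By (T2), the left hand side is $F(\mathbf w\cup\Gamma_g\cup\mathbf v)$. Exactly one
ribbon leaves $B_k$, and it is coloured by $A$. So the contents of $B_k$ represent a
morphism $x_k:\one\to A$, which depends only on $(w_k,v_k)$. Replace them by a
coupon labelled $x_k$. The ribbon graph is now planar, and its $k$-th bubble
represents
\[
\phi_k=m\circ(r_k\oti\id_A)\circ\Delta,
\qquad\text{where } r_k=m\circ(\id_A\oti x_k).
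\]
By associativity, $r_k$ is a morphism of left modules. Hence $\Delta$,
$r_k\oti\id_A$ and $m$ are all morphisms of bimodules, and so is $\phi_k$. As $A$ is
simple, $\phi_k=\lambda(w_k,v_k)\,\id_A$ for some scalar $\lambda(w_k,v_k)$. The
whole graph represents $\eps\circ\phi_g\circ\dots\circ\phi_1\circ\eta$, which is the
right hand side of \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Decompose $A=\bigoplus_aA_a$ as in lemma~\ref{lem:split}. The coupons are block
diagonal and a filling graph is connected, so $Z(A)=\sum_aZ(A_a)$. Some $Z(A_a)$ is
therefore non-trivial, and we may assume that $A$ is simple.

Since $Z(A)$ is not a scalar, some non-zero $v\in\bl_1$ is not an eigenvector of it.
Choose $w\in\bl_1^*$ with
\[
\langle w,v\rangle=0,\qquad d\,\lambda(w,v)=\langle w,Z(A)v\rangle\neq0 .
\]
Take $v_k=v$ and $w_k=w$ for all $k$. By \eqref{eq:empty} and \eqref{eq:product},
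\[
\langle\mathbf w,\mathbf v\rangle=0,\qquad
\langle\mathbf w,P_g[A]\,\mathbf v\rangle=d\,\lambda(w,v)^g\neq0 .
\]
So $P_g[A]$ is not a scalar. Any eigenspace of $P_g[A]$ is then a non-zero proper
subspace of $\bl_g$, and it is invariant under $\rho_g$ by
proposition~\ref{prop:inv}.
\end{proof}

\subsection{The commutant and the $\mathfrak{su}(2)$ Case}

\begin{proof}[Proof of corollary \ref{cor:dim}]
By lemma~\ref{lem:split}, the span in question is spanned by the partition functions
of simple algebras. So it suffices to show that if $A_1,\dots,A_r$ are simple and
the $Z(A_a)$ are linearly independent, then so are the $P_g[A_a]$. Each
$d_a=\eps_a\circ\eta_a$ is non-zero, because $Z(A_a)\neq0$, and \eqref{eq:product}
becomes
\[
\langle\mathbf w,P_g[A_a]\,\mathbf v\rangle
=d_a^{\,1-g}\prod_{k=1}^g\langle w_k,Z(A_a)v_k\rangle .
\]
A relation $\sum_ac_aP_g[A_a]=0$ therefore gives
$\sum_ac_ad_a^{\,1-g}Z(A_a)^{\oti g}=0$. The $g$-th tensor powers of linearly
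independent vectors are linearly independent, so all $c_a$ vanish.
\end{proof}

As an example, take the $\mathfrak{su}(2)$ theory at level $k$, with simple objects
$U_0,\dots,U_k$. The modular invariants of \cite{CIZ} are realised by simple algebras
\cite{KO,O}. For even $k\geq4$ the algebra $D=\one\oplus U_k$ has non-trivial
partition function, so every $\rho_g$ with $g\geq1$ is reducible.

For $k=10,16,28$ there is also an exceptional algebra $E$, which is a sum of objects
$U_j$ with $j$ even. The matrices $Z(\one)$ and $Z(D)$ vanish outside the positions
$(i,i)$ and $(i,k-i)$, whereas $Z(E)$ is non-zero at $(0,6)$, $(2,8)$ and $(0,10)$
respectively. By the last proof, $\id$, $P_g[D]$ and $P_g[E]$ are linearly
independent. They also commute: composition is stacking of ribbon graphs, and
$D$-ribbons pass through $E$-ribbons because the double braiding of $U_k$ with $U_j$
is $(-1)^j$.

The representation $\rho_g$ is unitary in this theory \cite{T,W}, hence completely
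reducible. If it had at most two irreducible summands, its commutant would be $\C$,
$\C^2$ or $M_2(\C)$. None of these contains three linearly independent commuting
elements, so $\rho_g$ has at least three irreducible summands. We thus recover the
existence of the decompositions into two and three non-zero summands in
\cite[Theorem 2]{AF}, though not the explicit projectors given there.

\end{document}
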